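# A short proof of Darcy's law for evolving microstructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiedemann and Peter showed that Stokes flow in an evolving, locally periodic porous medium homogenises to a Darcy law with variable permeability and a source term. We give a shorter proof that passes to the limit in the physical domain. It needs no restriction operator, no Korn inequality with variable coefficients and no two-scale transformation calculus. The main step is an elementary splitting of the pressure into an $H^1_0$ function and a remainder of order $\varepsilon$.

## 1. Introduction

### Known results

For a fixed periodic medium, Darcy's law was derived by Tartar [T], and by Allaire [A1] when the solid is connected. Both control the pressure through a restriction operator.

The evolving case is due to Wiedemann and Peter [WP]. They transform the equations to a periodic domain, homogenise the transformed system, and transform the limit back using [W]. A variant for a coupled problem [GPPW] and the extension to instationary flow [WP2] also homogenise a transformed system. I know of no earlier proof that avoids this. Statement numbers from [WP] refer to its September 2021 version.

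### What is new

We prove the existence, convergence and identification results of [WP] (Theorems 3.1, 5.1, 5.5, 5.6 and Corollaries 5.2, 5.3) under its hypotheses. The contribution is the following simplification.

| Needed in [WP] | Used here |
|---|---|
| Pompe's variable-coefficient Korn inequality [P], made uniform over a compact family of coefficients | The classical Korn inequality on the unperforated domain (Lemma 1) |
| The restriction operator, a uniform inverse of the divergence, a pressure extension by duality, and separate proofs of compactness and of the limit boundary condition | One splitting of the pressure (Lemma 2) and Rellich's theorem |
| Convergence of the transformed coefficients, the transformation theorems of [W], and back-transformation | Compact subsets of a limit pore eventually lie in the fluid (Lemma 4) |
| Approximation by solenoidal test functions, recovery of the microscopic pressure, and an inf–sup condition for the limit system | The microscopic pressure is a weak limit, and uniqueness follows from positivity of the permeability (Lemma 3) |

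Compared with the 2021 statement, we also assume no convergence of derivatives of the deformations, and the pressure converges strongly in $L^2$ rather than in $L^p$ for $p<2$.

### Credit for the ideas

Controlling a pressure by its cell means and their jumps comes from finite element analysis [St, BR]. Lozinski [L] recently used it for fixed perforated domains with no-slip outer boundary. Steps 1 and 2 of Lemma 2 are a variant of his inf–sup lemma, with test functions that also cross the outer boundary. Interpolation of cell means appears in [CDG].

Pressure bounds in $H^1+\varepsilon L^2$ appear in [M, HNO, GBNN], where they are deduced from restriction or Bogovskiĭ operators on the perforated domain. We construct the splitting directly. The Piola transform is already used in [WP], and locally periodic domains are unfolded directly in [AV].

## 2. The theorem

Let $Y=(0,1)^N$, $S=(0,T)$, $\nu>0$ and $s\in[1,\infty]$. "Periodic" and the subscript $\#$ refer to $\mathbb Z^N$. We write $\rightharpoonup_2$ and $\to_2$ for weak and strong two-scale convergence in $L^2$, and
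$$\|\cdot\|=\|\cdot\|_{L^2(\Omega)},\qquad \|\varphi\|_\varepsilon^2=\|\varphi\|^2+\varepsilon^2\|\nabla\varphi\|^2,\qquad e(\varphi)=\tfrac12(\nabla\varphi+\nabla\varphi^\top).$$
Constants $c,C>0$ depend only on $\nu$ and the geometric assumptions, and never on $\varepsilon,t,x$.

### Geometry

The parameter $\varepsilon\in(0,1)$ runs through a sequence tending to $0$. For each $\varepsilon$, the bounded domain $\Omega$ is the interior of a union of cubes $\varepsilon(k+\overline Y)$, $k\in\mathbb Z^N$.

The reference fluid region $F\subset\mathbb R^N$ is open, connected and periodic, with $C^1$ boundary. The set $Y^p=F\cap Y$ is a connected Lipschitz domain, and $|Y\setminus F|>0$. For a.e. $t$ we assume the following.

**(G1)** We have $\psi_\varepsilon\in L^\infty(S;C^2(\overline\Omega)^N)$, and $\psi_\varepsilon(t)=\mathrm{id}+\varepsilon d_\varepsilon(t)$ is a $C^2$ diffeomorphism of $\overline\Omega$ with
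$$\det D\psi_\varepsilon\ge c,\qquad |d_\varepsilon|+|D\psi_\varepsilon|+\varepsilon|D^2\psi_\varepsilon|\le C.$$

**(G2)** We have $d_\varepsilon(t)\to_2 d_0(t)$, where $d_0\in L^\infty(S\times\Omega;C^2_\#(Y)^N)$. For a.e. $x$, the map $\psi_0(t,x,\cdot)=\mathrm{id}+d_0(t,x,\cdot)$ is a diffeomorphism of $\mathbb R^N$ with $|(D_y\psi_0)^{-1}|\le C$.

The fluid domain and the limit pores are
$$\Omega_\varepsilon(t)=\psi_\varepsilon(t,\Omega\cap\varepsilon F),\qquad F_{t,x}=\psi_0(t,x,F).$$
Their indicator functions are $\chi_\varepsilon(t,\cdot)$ and $\chi_0(t,x,\cdot)$. The porosity is $\Theta=\int_Y\chi_0\,dy$. We usually suppress $t$.

### Data

The force $f_\varepsilon$, boundary pressure $b_\varepsilon$ and interface velocity $g_\varepsilon$ are $L^s$ functions of $t$ with values in $L^2(\Omega)^N$, $H^1(\Omega)$ and $H^1(\Omega)^N$.

**(D)** There is $h\in L^s(S)$ such that, for a.e. $t$,
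$$\|f_\varepsilon\|+\|\nabla b_\varepsilon\|+\varepsilon^{-1}\|g_\varepsilon\|+\|\nabla g_\varepsilon\|\le h(t),$$
$$f_\varepsilon\rightharpoonup_2 f,\qquad \nabla b_\varepsilon\rightharpoonup_2\nabla b+\nabla_yb_1,\qquad \nabla g_\varepsilon\rightharpoonup_2\nabla_yg_0 .$$
Here $f\in L^s(S;L^2(\Omega)^N)$ and $b\in L^s(S;H^1(\Omega))$, while $b_1$ and the components of $g_0$ lie in $L^s(S;L^2(\Omega;H^1_\#(Y)))$.

### The Stokes problem

Let
$$V_\varepsilon=\{\varphi\in H^1(\Omega)^N:\ \varphi=0\text{ a.e. outside }\Omega_\varepsilon\}.$$
These are the zero extensions of the $H^1(\Omega_\varepsilon)$ fields that vanish on the fluid–solid interface. No condition is imposed on $\partial\Omega$.

We seek $w_\varepsilon\in V_\varepsilon$ and $q_\varepsilon\in L^2(\Omega_\varepsilon)$ such that
$$\int_{\Omega_\varepsilon}\big(2\nu\varepsilon^2e(w_\varepsilon+g_\varepsilon):\nabla\varphi-q_\varepsilon\operatorname{div}\varphi\big)=\int_{\Omega_\varepsilon}(f_\varepsilon-\nabla b_\varepsilon)\cdot\varphi\quad\text{for all }\varphi\in V_\varepsilon,\tag{1}$$
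$$\operatorname{div}w_\varepsilon=-\chi_\varepsilon\operatorname{div}g_\varepsilon\quad\text{in }\Omega.\tag{2}$$
Functions in $L^2(\Omega_\varepsilon)$ are extended by zero. This is the weak Stokes system for the velocity $v_\varepsilon=w_\varepsilon+g_\varepsilon$ and pressure $p_\varepsilon=q_\varepsilon+b_\varepsilon$, with velocity $g_\varepsilon$ on the interface and normal stress $-b_\varepsilon n$ on the outer boundary.

### Effective coefficients

For a periodic open set $G$, put
$$\mathcal V(G)=\{u\in H^1_\#(Y)^N:\ \operatorname{div}u=0,\ u=0\text{ a.e. outside }G\}.$$
The cell solutions $u_i\in\mathcal V(F_{t,x})$ are defined by
$$\int_Y\nabla u_i:\nabla u=e_i\cdot\int_Yu\quad\text{for all }u\in\mathcal V(F_{t,x}).\tag{3}$$
Set
$$K_{ij}=\int_Y\nabla u_i:\nabla u_j=e_i\cdot\int_Yu_j,\qquad \Lambda=\int_Y\chi_0\operatorname{div}_yg_0\,dy.$$
By the divergence theorem, $\Lambda$ is the integral of $g_0\cdot n$ over one period of $\partial F_{t,x}$.

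**Theorem.** *Assume (G1), (G2) and (D).*

**(a)** *For every $\varepsilon$ and a.e. $t$, problem (1)–(2) has a unique solution. It is measurable in $t$, and $\|w_\varepsilon\|_\varepsilon+\|q_\varepsilon\|\le Ch(t)$.*

**(b)** *The symmetric matrix $K$ is measurable in $(t,x)$, and $c|\xi|^2\le\xi\cdot K\xi\le C|\xi|^2$. For a.e. $t$, the Darcy problem*
$$v=\tfrac1\nu K(f-\nabla p),\qquad \operatorname{div}v=-\Lambda,\qquad q:=p-b\in H^1_0(\Omega)\tag{4}$$
*has a unique solution, and $(v,q)\in L^s(S;L^2(\Omega)^N\times H^1_0(\Omega))$.*

**(c)** *For a.e. $t$, along the whole sequence,*
$$\chi_\varepsilon v_\varepsilon\rightharpoonup v\ \text{ in }L^2(\Omega)^N,\qquad \|q_\varepsilon-q\|_{L^2(\Omega_\varepsilon)}\to0,\qquad q_\varepsilon\to_2\chi_0q.$$
*Moreover, with $w_0=\frac1\nu\sum_i(f_i-\partial_ip)u_i$,*
$$w_\varepsilon,\ \chi_\varepsilon v_\varepsilon\rightharpoonup_2w_0,\qquad \varepsilon\nabla w_\varepsilon,\ \varepsilon\chi_\varepsilon\nabla v_\varepsilon\rightharpoonup_2\nabla_yw_0 .$$
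*There is $q_1\in L^2(\Omega\times Y)$, extended periodically in $y$, such that for a.e. $x$*
$$-\nu\Delta_yw_0+\nabla_yq_1=f-\nabla p\quad\text{in }F_{t,x}.\tag{5}$$

**(d)** *Suppose that $|\Omega_\varepsilon\cap\varepsilon(k+Y)|\ge c\varepsilon^N$ for every cube of $\Omega$. Let $E_\varepsilon u$ equal $u$ in $\Omega_\varepsilon$ and, in the solid part of each cube, the mean of $u$ over the fluid part of that cube. Then $E_\varepsilon q_\varepsilon\to q$ strongly in $L^2(\Omega)$ for a.e. $t$. If also $b_\varepsilon\rightharpoonup b$ in $L^2(\Omega)$, then $E_\varepsilon p_\varepsilon\to p$ strongly in $L^2(\Omega)$.*

**(e)** *If $\psi_\varepsilon\in W^{1,1}(S;H^1(\Omega)^N)$ and $g_\varepsilon\circ\psi_\varepsilon=\partial_t\psi_\varepsilon$, then $\Lambda=\partial_t\Theta$.*

**Comparison with the statement in [WP].** There $\psi_0(t,x,\cdot)$ is a diffeomorphism of $\overline Y$ with periodic displacement. Its extension is a proper local diffeomorphism of $\mathbb R^N$, hence a diffeomorphism, so (G2) holds.

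We have corrected three misprints. The bound on $\nabla b_\varepsilon$ is the one used in Lemma 3.13 of [WP], although Assumption 2.3 prints the norm of $b_\varepsilon$. The volume hypothesis of Theorem 5.5 needs the factor $\varepsilon^N$. The signs in (4) are those of the introduction of [WP], from which some displays in its Section 5 differ.

## 3. Standard tools

Besides the theorems of Poincaré, Rellich and Lax–Milgram, we use four textbook results. None concerns a family of perforated domains.

**(T1) Divergence on one cell** [G, §III.3]. Every $\omega\in L^2(Y^p)$ with mean zero equals $\operatorname{div}u$ for some $u\in H^1_0(Y^p)^N$ with $\|u\|_{H^1}\le C\|\omega\|_{L^2}$.

**(T2) Korn's inequality** [OSY, Ch. I]. For $\varphi\in H^1(\Omega)^N$ there is an affine field $\ell$ with $\|\varphi-\ell\|_{H^1(\Omega)}\le C\|e(\varphi)\|$.

This is usually stated for Lipschitz domains. It passes to $\Omega$, a connected finite union of open boxes, by comparing the affine fields on overlaps.

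**(T3) Brezzi's theorem** [BBF, §4.2]. Let $a$ and $B$ be continuous bilinear forms on products $V\times V$ and $V\times Q$ of Hilbert spaces. Suppose $a(u,u)\ge\alpha\|u\|_V^2$ and $\sup_{\|u\|_V\le1}B(u,q)\ge\beta\|q\|_Q$, with $\alpha,\beta>0$. For $L_1\in V'$ and $L_2\in Q'$, the system
$$a(w,\cdot)+B(\cdot,q)=L_1,\qquad B(w,\cdot)=L_2$$
has a unique solution. Its norm is at most $\|L_1\|_{V'}+\|L_2\|_{Q'}$ times a constant depending only on $\alpha$, $\beta$ and the norm of $a$.

**(T4) Two-scale compactness** [N, A2] **and unfolding** [CDG]. A bounded sequence $u_\varepsilon$ in $L^2(\Omega)$ has a subsequence with $u_\varepsilon\rightharpoonup_2u_0$, and then $u_\varepsilon\rightharpoonup\int_Yu_0\,dy$. Along a further subsequence:

- If $\varepsilon\nabla u_\varepsilon$ is bounded in $L^2$, then $u_0\in L^2(\Omega;H^1_\#)$ and $\varepsilon\nabla u_\varepsilon\rightharpoonup_2\nabla_yu_0$.
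- If $u_\varepsilon\rightharpoonup u$ in $H^1_0(\Omega)$, then $\nabla u_\varepsilon\rightharpoonup_2\nabla u+\nabla_yu^1$ for some $u^1\in L^2(\Omega;H^1_\#)$.

Define
$$\tau^x_\varepsilon(y)=\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y,\qquad \mathcal T_\varepsilon u(x,y)=u(\tau_\varepsilon^x(y)).$$
The map $\mathcal T_\varepsilon:L^2(\Omega)\to L^2(\Omega\times Y)$ is an isometry, and $\mathcal T_\varepsilon u\to u$ for fixed $u$. Weak (strong) two-scale convergence of a bounded sequence $u_\varepsilon$ is equivalent to weak (strong) convergence of $\mathcal T_\varepsilon u_\varepsilon$.

We add two elementary observations.

**Unfolding beyond one cell.** Extend $u_\varepsilon$ by zero to $\mathbb R^N$, and its limit periodically in $y$. Then the weak (strong) convergence of $\mathcal T_\varepsilon u_\varepsilon$ holds in $L^2(\Omega\times B)$ for every ball $B\subset\mathbb R^N$. Indeed, $\mathcal T_\varepsilon u(x,y+k)=\mathcal T_\varepsilon u(x+\varepsilon k,y)$ for $k\in\mathbb Z^N$, and translations are continuous in $L^2$.

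**The Piola transform.** For a $C^2$ diffeomorphism $\psi$, define $\psi_*u$ by
$$(\psi_*u)\circ\psi=|\det D\psi|^{-1}D\psi\,u.$$
A change of variables gives $\int\psi_*u\cdot\nabla\phi=\int u\cdot\nabla(\phi\circ\psi)$ for test functions $\phi$. Integration by parts and density then give
$$\int q\operatorname{div}(\psi_*u)=\int(q\circ\psi)\operatorname{div}u\qquad(q\in L^2,\ u\in H^1).\tag{6}$$
By (G1) and the product rule, $\|(\psi_\varepsilon)_*u\|_\varepsilon\le C\|u\|_\varepsilon$.

## 4. Two estimates

**Lemma 1.** *Every $\varphi\in V_\varepsilon$ satisfies $\|\varphi\|_\varepsilon\le C\varepsilon\|e(\varphi)\|$.*

*Proof.* The function $\varphi\circ\psi_\varepsilon$ vanishes on a fixed fraction of each $\varepsilon$-cube. Poincaré's inequality on these cubes and (G1) give $\|\varphi\|\le C\varepsilon\|\nabla\varphi\|$.

Take $\ell$ from (T2). The solid $\Sigma=\Omega\setminus\Omega_\varepsilon$ has measure at least $c$. For each component $\ell_j$, the set $\{|\ell_j|<\delta|\nabla\ell_j|\}$ is empty or a slab of width $2\delta$. For a small fixed $\delta$, it therefore covers at most half of $\Sigma$. Since $\varphi=0$ on $\Sigma$,
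$$|\nabla\ell|\le C\|\ell\|_{L^2(\Sigma)}=C\|\ell-\varphi\|_{L^2(\Sigma)}\le C\|e(\varphi)\|.$$
Together with (T2), this gives $\|\nabla\varphi\|\le C\|e(\varphi)\|$. ∎

**Lemma 2 (pressure splitting).** *Suppose that $q\in L^2(\Omega_\varepsilon)$ satisfies*
$$\Big|\int_{\Omega_\varepsilon}q\operatorname{div}\varphi\Big|\le M\|\varphi\|_\varepsilon\quad\text{for all }\varphi\in V_\varepsilon.$$
*Then $q=P+\varepsilon r$ in $\Omega_\varepsilon$, where $P\in H^1_0(\Omega)$, $r\in L^2(\Omega_\varepsilon)$ and*
$$\|P\|_{H^1(\Omega)}+\|r\|\le CM.$$

*Proof.* Put $D=\varepsilon^{-1}\Omega$, $\hat q(y)=q(\psi_\varepsilon(\varepsilon y))$ and $\mu=\varepsilon^{1-N/2}M$. Taking $\varphi=(\psi_\varepsilon)_*\big(u(\cdot/\varepsilon)\big)$ and using (6), we get
$$\Big|\int_{D\cap F}\hat q\operatorname{div}u\Big|\le C\mu\|u\|_{H^1(D)}\quad\text{for all }u\in H^1(D)^N\text{ vanishing outside }F.\tag{7}$$

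If $k+Y\subset D$, let $m_k$ be the mean of $\hat q$ on $k+Y^p$. For all other $k\in\mathbb Z^N$, **set $m_k=0$**. Let $m$ be the step function on $\mathbb R^N$ that equals $m_k$ on $k+Y$.

*Step 1: oscillation inside cells.* By (T1), solve $\operatorname{div}u=\hat q-m_k$ in each pore $k+Y^p\subset D$ with zero boundary values. Insert the sum of these fields in (7). Since $\hat q-m$ has mean zero in each pore, the left side is $\|\hat q-m\|^2_{L^2(D\cap F)}$. Hence
$$\|\hat q-m\|_{L^2(D\cap F)}\le C\mu.\tag{8}$$

*Step 2: jumps between cells.* Fix $i$. Being open, connected and periodic, $F$ contains an interior point of the face shared by $Y$ and $Y-e_i$. Take a ball about this point, of radius less than $1/2$, that lies in $F$ and in the union of the two closed cubes. Choose a smooth $\theta$ supported in this ball with $\int_{\{y_i=0\}}\theta=1$. Then
$$\int_{Y-e_i}\partial_i\theta=1,\qquad\int_Y\partial_i\theta=-1.$$

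Put
$$u=\sum_{k\in\mathbb Z^N}(m_{k-e_i}-m_k)\,\theta(\cdot-k)\,e_i,\qquad J_i^2=\sum_{k\in\mathbb Z^N}(m_{k-e_i}-m_k)^2.$$
The summands have disjoint supports, so $\|u\|_{H^1}\le CJ_i$. Since $m=0$ outside $D$ and $u$ is supported in $F$,
$$J_i^2=\int_{\mathbb R^N}m\operatorname{div}u=\int_{D\cap F}\hat q\operatorname{div}u-\int_{D\cap F}(\hat q-m)\operatorname{div}u.$$
The restriction $u|_D$ is admissible in (7), because no condition is imposed on $\partial D$. By (7) and (8), the right side is at most $C\mu J_i$. Thus
$$J_i\le C\mu.\tag{9}$$

*Step 3: interpolation.* Let $\rho$ be continuous on $\mathbb R^N$ and multilinear on each lattice cube, with nodal values
$$\rho(n)=m_n\quad(n\in\mathbb Z^N\cap D),\qquad \rho(n)=0\quad(n\in\mathbb Z^N\setminus D).$$
The complement of $D$ is a union of closed lattice cubes. So $\rho$ vanishes there, and $\rho\in H^1_0(D)$.

For the same reason, every nodal value $\rho(n)$ equals $m_l$ for some cube $l+Y$ with vertex $n$. Therefore, on $k+Y$,
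$$|\rho-m_k|+|\nabla\rho|\le C\max_{|l-k|_\infty\le1}|m_l-m_k|.$$
Each difference on the right is a sum of at most $N$ jumps across nearby faces. Squaring, summing over $k$ and using (9) gives
$$\|\rho-m\|_{L^2(D)}+\|\nabla\rho\|_{L^2(D)}\le C\mu.\tag{10}$$

Finally, set $P(x)=\rho(\psi_\varepsilon^{-1}(x)/\varepsilon)$, so that $P\in H^1_0(\Omega)$. By (8), (10) and (G1),
$$\|q-P\|_{L^2(\Omega_\varepsilon)}+\varepsilon\|\nabla P\|\le C\varepsilon^{N/2}\mu=C\varepsilon M.$$
Poincaré's inequality in $H^1_0(\Omega)$ completes the proof. ∎

**Proof of (a).** On $(V_\varepsilon,\|\cdot\|_\varepsilon)$, the form $2\nu\varepsilon^2\int e(w):e(\varphi)$ is uniformly bounded. By Lemma 1 it is uniformly coercive. Lemma 2 gives $\|q\|\le CM$, which is the uniform inf–sup condition. By (D), the data in (1)–(2) have norm at most $Ch(t)$. So (T3) gives existence, uniqueness and the bound.

For measurability, fix $\varepsilon$. Composition with $\psi_\varepsilon(t)$ turns (1)–(2) into an invertible linear equation on a space independent of $t$. Its operator and right side depend continuously on
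$$(\psi_\varepsilon,f_\varepsilon,b_\varepsilon,g_\varepsilon)(t)\in C^2\times L^2\times H^1\times H^1.$$
Operator inversion and composition back are continuous. Thus $(w_\varepsilon,q_\varepsilon)$ is a continuous function of measurable data. ∎

## 5. The permeability

**Lemma 3.** *Problem (3) is uniquely solvable, $K$ is measurable, and $c|\xi|^2\le\xi\cdot K\xi\le C|\xi|^2$.*

*Proof.* Regard $\psi=\psi_0(t,x,\cdot)$ as a diffeomorphism of the torus. By (G2), $|Y\setminus F_{t,x}|\ge c$, so Poincaré's inequality holds uniformly on $\mathcal V(F_{t,x})$. This gives unique solvability and the upper bound. Moreover, $\xi\cdot K\xi$ is the squared norm of the functional $u\mapsto\xi\cdot\int_Yu$ on this space, normed by $\|\nabla u\|_{L^2(Y)}$.

By (6), $\psi_*$ maps $\mathcal V(F)$ bijectively onto $\mathcal V(F_{t,x})$. It is uniformly bounded in $H^1$. It also preserves means, since $d_0$ is periodic and $\operatorname{div}u=0$:
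$$\int_Y\psi_*u=\int_Y(u+D_yd_0\,u)=\int_Yu.$$
Consequently,
$$\xi\cdot K\xi=\sup_{0\ne u\in\mathcal V(F)}\frac{\big(\xi\cdot\int_Yu\big)^2}{\|\nabla\psi_*u\|^2_{L^2(Y)}}.\tag{11}$$
The supremum can be taken over a fixed countable dense set, so $K$ is measurable.

For the lower bound, choose a smooth path $\gamma_i:[0,1]\to F$ with $\gamma_i(1)=\gamma_i(0)+e_i$. Let $\eta$ be smooth and periodic, with mean one and support close to $\mathbb Z^N$. The field
$$z_i(y)=\int_0^1\eta(y-\gamma_i(\lambda))\,\gamma_i'(\lambda)\,d\lambda$$
is supported in $F$ and has mean $e_i$. Its divergence is $\eta(y-\gamma_i(0))-\eta(y-\gamma_i(1))=0$. Taking $u=\sum_i\xi_iz_i$ in (11) gives $\xi\cdot K\xi\ge c|\xi|^2$. ∎

**Proof of (b).** Problem (4) reads
$$\int_\Omega K\nabla q\cdot\nabla\phi=\int_\Omega K(f-\nabla b)\cdot\nabla\phi-\nu\int_\Omega\Lambda\phi\quad\text{for all }\phi\in H^1_0(\Omega).$$
By Lemma 3 and Lax–Milgram, it has a unique solution, with $\|q\|_{H^1}+\|v\|\le Ch(t)$. The solution is measurable in $t$, being the limit of its Galerkin approximations. ∎

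## 6. Passage to the limit

Fix a time at which the assumptions hold, and write $F_x=F_{t,x}$.

**Lemma 4.** *We have $\chi_\varepsilon\to_2\chi_0$. Moreover, every subsequence has a further subsequence along which, for a.e. $x\in\Omega$ and every compact $A\subset F_x$,*
$$\tau_\varepsilon^x(A)\subset\Omega_\varepsilon\quad\text{for all sufficiently small }\varepsilon.\tag{12}$$

*Proof.* For $x\in\Omega$, consider the magnified deformation
$$\psi_\varepsilon^x=(\tau_\varepsilon^x)^{-1}\circ\psi_\varepsilon\circ\tau_\varepsilon^x=\mathrm{id}+\mathcal T_\varepsilon d_\varepsilon(x,\cdot).$$
On any given ball, this map and its inverse are defined for small $\varepsilon$ and are uniformly Lipschitz.

By (G2) and a diagonal argument, there is a further subsequence with $\psi_\varepsilon^x\to\psi^x:=\psi_0(x,\cdot)$ in $L^2_{\rm loc}(\mathbb R^N)$ for a.e. $x$. The Lipschitz bound makes this convergence locally uniform. The inverses also converge locally uniformly: if $z=\psi_\varepsilon^x(y)$, then
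$$|y-z|\le C,\qquad |y-(\psi^x)^{-1}(z)|\le C|\psi^x(y)-\psi_\varepsilon^x(y)|.$$

Now $\tau_\varepsilon^x(z)\in\Omega_\varepsilon$ exactly when $(\psi_\varepsilon^x)^{-1}(z)\in F$. Since $F$ is open, (12) follows. It also follows that $\mathcal T_\varepsilon\chi_\varepsilon(x,z)\to\chi_0(x,z)$ for $z$ outside the null set $\partial F_x$. Dominated convergence gives convergence in $L^2(\Omega\times Y)$. The limit does not depend on the subsequence, so $\chi_\varepsilon\to_2\chi_0$. ∎

Since $0\le\chi_\varepsilon\le1$ and unfolding respects products, Lemma 4 and (D) give
$$\chi_\varepsilon\rightharpoonup\Theta,\qquad\chi_\varepsilon\operatorname{div}g_\varepsilon\rightharpoonup\Lambda\qquad\text{in }L^2(\Omega).\tag{13}$$

**Proof of (c).** Start from an arbitrary subsequence. In Steps 1–3, the symbols $q,p,w_0,v$ denote limits along a further subsequence. We show that they are the functions in the theorem.

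*Step 1: compactness.* By (1) and (a), Lemma 2 applies to $q_\varepsilon$ with $M=Ch(t)$. Thus
$$q_\varepsilon=P_\varepsilon+\varepsilon r_\varepsilon\quad\text{in }\Omega_\varepsilon,$$
with $P_\varepsilon$ bounded in $H^1_0(\Omega)$ and $r_\varepsilon$ bounded in $L^2(\Omega)$. By Rellich's theorem, (T4) and Lemma 4, we may assume that (12) holds and
$$P_\varepsilon\to q\ \text{ in }L^2(\Omega),\qquad q\in H^1_0(\Omega),\qquad\nabla P_\varepsilon\rightharpoonup_2\nabla q+\nabla_yP_1,$$
$$r_\varepsilon\rightharpoonup_2r_0,\qquad w_\varepsilon\rightharpoonup_2w_0,\qquad\varepsilon\nabla w_\varepsilon\rightharpoonup_2\nabla_yw_0.$$
In particular $\|q_\varepsilon-q\|_{L^2(\Omega_\varepsilon)}\to0$, and so $q_\varepsilon\to_2\chi_0q$. Put $p=q+b$.

From $w_\varepsilon=\chi_\varepsilon w_\varepsilon$ we get $w_0=\chi_0w_0$. Multiplying (2) by $\varepsilon$ gives $\operatorname{div}_yw_0=0$. Hence $w_0(x,\cdot)\in\mathcal V(F_x)$ for a.e. $x$.

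*Step 2: the momentum equation.* Define
$$\begin{aligned}
\sigma_\varepsilon&=2\nu\varepsilon\,e(w_\varepsilon+g_\varepsilon)-r_\varepsilon I, &\qquad \sigma_0&=2\nu\,e_y(w_0)-r_0I,\\
G_\varepsilon&=f_\varepsilon-\nabla b_\varepsilon-\nabla P_\varepsilon, & G_0&=f-\nabla p-\nabla_y(b_1+P_1).
\end{aligned}$$
Then $\sigma_\varepsilon\rightharpoonup_2\sigma_0$ and $G_\varepsilon\rightharpoonup_2G_0$. Equation (1) gives
$$-\varepsilon\operatorname{div}\sigma_\varepsilon=G_\varepsilon\quad\text{in }\mathcal D'(\Omega_\varepsilon).\tag{14}$$

Fix a ball $B\subset\mathbb R^N$ and $\theta\in C_c^\infty(B)^N$. The functions
$$R_\varepsilon(x)=\int_B\big(\mathcal T_\varepsilon\sigma_\varepsilon:\nabla\theta-\mathcal T_\varepsilon G_\varepsilon\cdot\theta\big)\,dy$$
converge weakly in $L^2(\Omega)$ to
$$R_0(x)=\int_B(\sigma_0:\nabla\theta-G_0\cdot\theta)\,dy.$$

For a.e. $x$ with $B\subset F_x$, (12) shows that $\theta\circ(\tau_\varepsilon^x)^{-1}$ is a test function for (14) once $\varepsilon$ is small. Such an $x$ therefore lies in one of the measurable sets
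$$Z_n=\{x:\ R_\varepsilon(x)=0\text{ for all }\varepsilon<1/n\text{ in the subsequence}\}.$$
The weak limit $R_0$ vanishes a.e. on each $Z_n$. Hence $R_0(x)=0$ for a.e. $x$ with $B\subset F_x$.

Apply this to all balls with rational centre and radius, and to a countable $H^1$-dense set of $\theta$ in each ball. Outside one null set of $x$, we obtain
$$-\operatorname{div}_y\sigma_0=G_0\quad\text{in }\mathcal D'(F_x).$$
Since $\operatorname{div}_yw_0=0$, this is (5) with $q_1=r_0+b_1+P_1$.

*Step 3: Darcy's law.* All terms in (5) are periodic, so it holds on the image of $F_x$ in the torus. As $F_x$ has $C^1$ boundary, every $u\in\mathcal V(F_x)$ is an $H^1$ limit of smooth periodic fields supported in $F_x$. These fields need not be solenoidal, because $q_1(x,\cdot)\in L^2(Y)$. We may therefore test (5) with $u$:
$$\nu\int_Y\nabla_yw_0:\nabla u=(f-\nabla p)(x)\cdot\int_Yu.$$
By (3), $w_0=\frac1\nu\sum_i(f_i-\partial_ip)u_i$. Consequently,
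$$w_\varepsilon\rightharpoonup v:=\int_Yw_0\,dy=\tfrac1\nu K(f-\nabla p).$$
By (2) and (13), $\operatorname{div}v=-\Lambda$. Thus $(v,p)$ solves (4).

By (b), the limits $q$, $v$ and $w_0$ do not depend on the subsequence, so the whole sequence converges. Finally, (D) gives
$$\|\chi_\varepsilon v_\varepsilon-w_\varepsilon\|+\varepsilon\|\chi_\varepsilon\nabla v_\varepsilon-\nabla w_\varepsilon\|\le\varepsilon h(t),$$
which proves the assertions about $v_\varepsilon$. ∎

**Remark (the two-pressure system).** Equation (5), together with $w_0(x,\cdot)\in\mathcal V(F_x)$, $q\in H^1_0(\Omega)$ and $\operatorname{div}\int_Yw_0\,dy=-\Lambda$, is the two-pressure system of [WP, Theorem 5.1]. Step 3 shows that it determines $w_0$ and $q$. As $F_x$ is connected, it also determines $q_1$ there, once $q_1$ is normalised to have mean zero on $Y\cap F_x$.

By construction, $w_0$, $\nabla_yw_0$ and $q_1$ have $L^2$ norms at most $Ch(t)$. The first two are measurable in $t$, being weak limits of measurable functions. For $q_1$, test (5) with $(\psi_0)_*u$, where $u\in H^1_0(Y^p)^N$. By (6), $\int_{Y^p}(q_1\circ\psi_0)\operatorname{div}u$ is measurable in $(t,x)$, and by (T1), $\operatorname{div}u$ runs through all functions of mean zero. So the normalised $q_1$ is measurable too, and all unknowns are $L^s$ in time.

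## 7. The extended pressure and the porosity

**Proof of (d).** Let $Z$ be an $\varepsilon$-cube with fluid part $A$. By the Cauchy–Schwarz inequality,
$$\int_Z|E_\varepsilon u|^2\le\frac{|Z|}{|A|}\int_A|u|^2.$$
Hence $\|E_\varepsilon u\|\le C\|u\|_{L^2(\Omega_\varepsilon)}$. For $u\in C(\overline\Omega)$, we have $E_\varepsilon u\to u$ uniformly. By density, $E_\varepsilon u\to u$ in $L^2(\Omega)$ for every $u\in L^2(\Omega)$. Therefore, by (c),
$$\|E_\varepsilon q_\varepsilon-q\|\le C\|q_\varepsilon-q\|_{L^2(\Omega_\varepsilon)}+\|E_\varepsilon q-q\|\to0.$$
If $b_\varepsilon\rightharpoonup b$, then $b_\varepsilon\to b$ in $L^2(\Omega)$, by Rellich's theorem on the cubes of one fixed tiling. The same estimate then applies to $p_\varepsilon$. ∎

**Proof of (e).** For a.e. $x$, the functions $\psi_\varepsilon(\cdot,x)$ and $D\psi_\varepsilon(\cdot,x)$ are absolutely continuous. They are uniformly bounded, and their time derivatives lie in $L^1(S\times\Omega)$. For $\phi\in C_c^\infty(\Omega)$, the chain rule and Jacobi's formula give
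$$\partial_t\big[(\phi\circ\psi_\varepsilon)\det D\psi_\varepsilon\big]=\big(\operatorname{div}(\phi g_\varepsilon)\circ\psi_\varepsilon\big)\det D\psi_\varepsilon.$$
Integrating over $\Omega\cap\varepsilon F$ yields the transport formula
$$\frac{d}{dt}\int_\Omega\chi_\varepsilon\phi=\int_\Omega\chi_\varepsilon\big(\phi\operatorname{div}g_\varepsilon+g_\varepsilon\cdot\nabla\phi\big)\quad\text{in }\mathcal D'(S).$$
By (13) and (D), the two integrals converge for a.e. $t$ to $\int_\Omega\Theta\phi$ and $\int_\Omega\Lambda\phi$. They are bounded by $\|\phi\|_{L^1}$ and $Ch(t)\|\phi\|_{H^1}$, respectively. Dominated convergence gives $\partial_t\Theta=\Lambda$ in $\mathcal D'(S\times\Omega)$. ∎

This completes the proof of the theorem.
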